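\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U_1}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\xia}{\xi^{(a)}}
\newcommand{\xis}{\xi^{(s)}}
\newcommand{\mua}{\mu^{(a)}}
\newcommand{\mus}{\mu^{(s)}}
\newcommand{\Ua}{U^{(a)}_\lambda}

\begin{document}

\title[Singular spectral shift and the determinant]
{Singular spectral shift, Pushnitski $\mu$-invariant\\
and the Fredholm determinant}
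\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azamov proved that, for trace class perturbations, the singular part of
Pushnitski's $\mu$-invariant is constant in the angle and equals minus the
singular spectral shift function. We give a short proof which follows the
determinant of the scattering matrix instead of its eigenvalues.
Pushnitski's formula, its absolutely continuous analogue and the
Birman--Krein formula come out of the same computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H_r$, $r\in[0,1]$, be a piecewise analytic path of self-adjoint
operators with trace class differences, for example $H_r=H_0+rV$. For a.e.\
$\lambda\in\R$ the scattering matrix $S(\lambda;H_1,H_0)$ is the end point
of two natural paths of unitary operators which start at~$1$. Along the
first, the spectral parameter $\lambda+iy$ descends from $y=\infty$ to
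$y=0$. Along the second, $r$ grows from $0$ to~$1$. The net numbers of
eigenvalues which pass anticlockwise through $e^{i\theta}$ along these paths
are denoted by $\mu(\theta,\lambda)$ and $\mua(\theta,\lambda)$.

The first number was introduced by Pushnitski \cite{Pu} and the second by
Azamov \cite{Az1}. Their averages give the spectral shift function
\cite{Pu} and its absolutely continuous part \cite{Az3}:
\begin{equation}\label{F:averages}
 \xi(\lambda)=-\frac1{2\pi}\int_0^{2\pi}\mu(\theta,\lambda)\,d\theta,
 \qquad
 \xia(\lambda)=-\frac1{2\pi}\int_0^{2\pi}\mua(\theta,\lambda)\,d\theta .
\end{equation}
The main result of \cite{Az3} says that $\mus=\mu-\mua$ is independent of
$\theta$ and that
\begin{equation}\label{F:main}
 \xis(\lambda)=-\mus(\lambda).
\end{equation}
In particular, the singular spectral shift function $\xis=\xi-\xia$ takes
integer values.

The proof in \cite{Az3} develops the topology of a metric space of spectra
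and shows that eigenvalues can be enumerated continuously along a path. It
then imports the first formula in \eqref{F:averages} from \cite{Pu} and the
formula $\det S=e^{-2\pi i\xia}$ from the memoir \cite{Az2}. The simplest
later treatment known to us is that of Azamov and Daniels \cite{AD1}, who
allow more general perturbations and give two proofs that $\xis$ is
integer-valued. The shorter one is for straight paths. It identifies $\xis$
with the total resonance index by means of Riesz projections and a
deformation of contours, and does not involve $\mu$. To reach
\eqref{F:main} one uses either their longer proof, which represents $S$ as
an ordered exponential, or the further paper \cite{AD2}. Both routes work
with continuously enumerated eigenvalues \cite{ADT} and homotopy invariance
of spectral flow.

In this paper \eqref{F:averages} and \eqref{F:main} are deduced from two
scalar identities, each proved in a few lines. The first holds for any
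trace norm continuous unitary path $U$ starting at~$1$:
\begin{equation}\label{F:flow}
 2\pi\mu(\theta;U)=\Phi(U)-\Tr\arg_\theta U(1).
\end{equation}
Here $\Phi(U)$ is the increment of $\arg\det U(t)$, and $\arg_\theta$ is
the branch of the argument cut at $e^{i\theta}$. The last term depends only
on the end point, so it cancels in $\mu-\mua$. It also has mean zero
in~$\theta$, so it drops out of \eqref{F:averages}. The second identity,
\[
 \frac{\partial}{\partial r}\arg\det S(z,r)
   =-2\Tr\big(\dot H_r\Im(H_r-z)^{-1}\big),
\]
shows that $\Phi$ equals $-2\pi\xi(\lambda)$ for the first path and
$-2\pi\xia(\lambda)$ for the second. The argument needs no space of
spectra, enumeration of eigenvalues, homotopy, ordered exponential or
resonance index.

The ingredients have predecessors. Our definition of spectral flow is that
of Phillips \cite{Ph}, in the form given in \cite[\S3]{Pu}. For
$\theta=\pi$ and smooth paths, \eqref{F:flow} is a formula of Kirk and
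Lesch \cite[\S6]{KL}; see \cite{ACLR} for other Schatten classes. That the
end point determines $\mu(\cdot\,;U)$ up to a constant is already part of
the covering space construction in \cite{Pu}. Writing $\det S$ as a
quotient of perturbation determinants is classical \cite{BK,Ya}. The
preparatory Lemmas \ref{L:unitary}, \ref{L:paths} and \ref{L:densities} are
known from \cite{Az2,AD1,AD2}, and we include their proofs. Our
contribution is the shortcut: letting the cut in \eqref{F:flow} vary
reduces all the assertions to the function $\det S$, and this function can
be differentiated directly. The only results quoted without proof are
classical ones, stated where they are used.

Section 2 proves the first identity and Section 3 the second. The main
result is Theorem \ref{T:main} in Section 4.

\section{$\mu$-invariant of a unitary path}

Let $\cK$ be a separable Hilbert space and let $\cU$ be the set of unitary
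operators $W$ on $\cK$ with $W-1$ of trace class, with the metric
$\|W-W'\|_1$. By a \emph{unitary path} we mean a continuous map
$U\colon[0,1]\to\cU$ with $U(0)=1$.

We use the standard properties of the Fredholm determinant
\cite[\S1.7]{Ya}. It is the product of the eigenvalues and is continuous in
trace norm; $\det(1+XY)=\det(1+YX)$ if $X,Y$ are bounded and both products
are of trace class; and
\begin{equation}\label{F:Jacobi}
 \frac d{dr}\det M=\Tr(\dot MM^{-1})\,\det M
\end{equation}
if $M$ is invertible and $M-1$ is differentiable in trace norm.

\subsection{Definition}
Let $W\in\cU$ and $0<\theta\le\alpha<2\pi$. We denote by
$N(\theta,\alpha;W)$ the number of eigenvalues $e^{i\beta}$ of $W$ with
$\theta<\beta\le\alpha$, counted with multiplicity, and put
$N(\alpha,\theta;W)=-N(\theta,\alpha;W)$.

Let $U$ be a unitary path. Each $U(t)$ has countable spectrum, and a point
outside the spectrum stays outside it for nearby $t$. By compactness, there
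are $0=t_0<\dots<t_n=1$ and $\alpha_1,\dots,\alpha_n\in(0,2\pi)$ such that
$U(t)-e^{i\alpha_k}$ is invertible for $t\in[t_{k-1},t_k]$.

\begin{defn}\label{D:mu}
The \emph{$\mu$-invariant} of $U$ at $\theta\in(0,2\pi)$ is the integer
\[
 \mu(\theta;U)=\sum_{k=1}^n
 \big[N(\theta,\alpha_k;U(t_k))-N(\theta,\alpha_k;U(t_{k-1}))\big].
\]
\end{defn}

\subsection{A closed formula}
For $\theta\in(0,2\pi)$ let $\arg_\theta$ be the argument with values in
$(\theta-2\pi,\theta]$. It is smooth near $1$ and vanishes there. So, for
$W\in\cU$ with eigenvalues $w_j$, the series
\[
 A_\theta(W):=\Tr\arg_\theta W=\sum_j\arg_\theta w_j
\]
converges absolutely, and
\begin{equation}\label{F:A}
 \det W=e^{iA_\theta(W)},\qquad
 2\pi N(\theta,\alpha;W)=A_\alpha(W)-A_\theta(W).
\end{equation}
Given a unitary path $U$, write $\det U(t)=e^{i\varphi(t)}$ with $\varphi$
real and continuous and $\varphi(0)=0$, and put $\Phi(U)=\varphi(1)$.

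\begin{prop}\label{P:mu}
For every unitary path $U$ and every $\theta\in(0,2\pi)$,
\begin{equation}\label{F:mu}
 2\pi\mu(\theta;U)=\Phi(U)-A_\theta(U(1)).
\end{equation}
In particular, $\mu(\theta;U)$ does not depend on the choice of $t_k$ and
$\alpha_k$. It is integrable in $\theta$, and
\begin{equation}\label{F:mean}
 \int_0^{2\pi}\mu(\theta;U)\,d\theta=\Phi(U).
\end{equation}
\end{prop}

\begin{proof}
(A) For $t\in[t_{k-1},t_k]$ the spectra of $U(t)$ lie in one closed arc
which misses $e^{i\alpha_k}$. On this arc $\arg_{\alpha_k}w=(w-1)g(w)$ with
$g$ continuous. Since $g(U(t))$ is norm continuous, the function
$A_{\alpha_k}(U(t))=\Tr[(U(t)-1)g(U(t))]$ is continuous. By \eqref{F:A} it
is an argument of $\det U(t)$, so it differs from $\varphi$ by a constant
on $[t_{k-1},t_k]$. Hence
\begin{equation}\label{F:Phi}
 \sum_{k=1}^n\big[A_{\alpha_k}(U(t_k))-A_{\alpha_k}(U(t_{k-1}))\big]
 =\Phi(U).
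\end{equation}
Insert the second formula of \eqref{F:A} into Definition \ref{D:mu}. The
terms with $A_{\alpha_k}$ add up to $\Phi(U)$, and those with $A_\theta$
telescope to $-A_\theta(U(1))$. This proves \eqref{F:mu}.

(B) For $\beta\in(0,2\pi)$, the function
$\theta\mapsto\arg_\theta e^{i\beta}$ equals $\beta-2\pi$ on $(0,\beta)$
and $\beta$ on $[\beta,2\pi)$. Its integral is zero, and its $L^1$-norm is
$2\beta(2\pi-\beta)\le2\pi^2|e^{i\beta}-1|$. Thus the series for
$A_\theta(U(1))$ converges in $L^1(0,2\pi)$ and has integral zero. Now
\eqref{F:mean} follows from \eqref{F:mu}.
\end{proof}

\begin{rem}
Let us check that this is the $\mu$-invariant of \cite{Az3}. There the
eigenvalues of $U(t)$ are listed as $e^{i\theta_j(t)}$, up to copies
of~$1$, with $\theta_j$ continuous and $\theta_j(0)=0$. For any such list,
$\theta_j-\arg_{\alpha_k}e^{i\theta_j}$ is continuous and $2\pi\Z$-valued
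on $[t_{k-1},t_k]$, hence constant. So \eqref{F:Phi} gives
$\Phi(U)=\sum_j\theta_j(1)$, with absolute convergence. As
$\arg_\theta e^{ix}=x+2\pi\lfloor(\theta-x)/2\pi\rfloor$, formula
\eqref{F:mu} becomes
\[
 \mu(\theta;U)=-\sum_j\Big\lfloor\frac{\theta-\theta_j(1)}{2\pi}\Big\rfloor,
\]
which is the expression used in \cite[\S\S5,\,7]{Az3}. The end point
conventions of \cite{Pu} and \cite[\S4]{Az3} add a fixed multiple of
$\dim\ker(U(1)-e^{i\theta})$. This affects neither \eqref{F:mean} nor the
difference of the invariants of two paths with the same end point.
\end{rem}

\section{The scattering matrix and its determinant}

\subsection{Preliminaries}
Let $H_0$ be a self-adjoint operator on a separable Hilbert space $\cH$,
let $F\colon\cH\to\cK$ be a Hilbert--Schmidt operator, and let
\[
 H_r=H_0+V_r,\qquad V_r=F^*J_rF,\qquad r\in[0,1].
\]
Here $J_r$ is bounded and self-adjoint, $J_0=0$, and there are \emph{nodes}
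$0=r_0<\dots<r_m=1$ such that the restriction of $J_r$ to each \emph{piece}
$[r_{k-1},r_k]$ extends holomorphically to a complex neighbourhood of that
piece. Every straight path $H_0+rV$ with $V=V^*$ of trace class is of this
form, with $F=|V|^{1/2}$ and $J_r=r\operatorname{sgn}V$.

For $\Im z>0$ put
\[
 T_r(z)=F(H_r-z)^{-1}F^*,\qquad B_r(z)=\Im T_r(z)\ge0.
\]
Let $\Lambda(H_r)$ be the set of $\lambda\in\R$ such that, as $y\to0^+$,
$T_r(\lambda+iy)$ converges in norm and $B_r(\lambda+iy)$ converges in
trace norm. The limiting absorption principle of Birman and \`Entina says
that this set has full measure \cite{BE},
\cite[Theorems 6.1.5, 6.1.9]{Ya}. It contains the set $\Lambda(H_r;F)$ of
\cite{Az3}, where $F$ is in addition injective.

We call a pair $(z,r)$ \emph{regular} if $\Im z>0$, or if $z=\lambda+i0$
with $\lambda\in\Lambda(H_0)\cap\Lambda(H_r)$. Omitting $z$ from the
notation, put
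\[
 K_+=1+J_rT_0,\qquad K_-=1+J_rT_0^*.
\]
At a regular pair the resolvent identity reads
$T_0-T_r=T_0J_rT_r=T_rJ_rT_0$. This identity and its adjoint show that
$K_+$ and $K_-$ have inverses $1-J_rT_r$ and $1-J_rT_r^*$, and that
\begin{equation}\label{F:K}
 T_r=T_0K_+^{-1},\qquad T_r^*=T_0^*K_-^{-1},\qquad K_\pm^*B_rK_\pm=B_0.
\end{equation}
For the last equality, take imaginary parts in
$K_+^*T_rK_+=T_0+T_0^*J_rT_0$ and $K_-^*T_r^*K_-=T_0^*+T_0J_rT_0^*$.
Conversely, if $\lambda\in\Lambda(H_0)$ and $K_+$ is invertible at
$(\lambda+i0,r)$, then letting $y\to0^+$ in \eqref{F:K} shows that this
pair is regular.

\subsection{Two paths to the scattering matrix}
At regular pairs define
\begin{equation}\label{F:S}
 S(z,r)=1-2iB_0^{1/2}K_+^{-1}J_rB_0^{1/2},\qquad
 M=K_+^{-1}K_-=1-2iK_+^{-1}J_rB_0.
\end{equation}

\begin{lemma}\label{L:unitary}
The operator $S(z,r)$ belongs to $\cU$.
\end{lemma}

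\begin{proof}
Since $B_0^{1/2}$ is Hilbert--Schmidt, $S-1$ is of trace class. Let $\fh_r$
be the closure of the range of $B_r^{1/2}$. By \eqref{F:K}, the rule
$w_\pm B_0^{1/2}=B_r^{1/2}K_\pm$ defines unitary operators
$w_\pm\colon\fh_0\to\fh_r$, and
\[
 w_+^*w_-B_0^{1/2}=B_0^{1/2}M=SB_0^{1/2}.
\]
Thus $S=w_+^*w_-$ on $\fh_0$, while $S=1$ on $\fh_0^\perp$.
\end{proof}

The operator $S(z,r)$ is denoted by $\tilde S(z,r)$ in \cite{Az3}. At
$z=\lambda+i0$ the $w_\pm$ are the wave matrices of \cite[\S6]{Az3}, and
$w_+^*w_-$ is by definition the scattering matrix $S(\lambda;H_r,H_0)$. The
summand $1$ on $\fh_0^\perp$ changes neither determinants nor
$\mu$-invariants.

\begin{lemma}\label{L:paths}
Let $\lambda\in\Lambda(H_0)$.

{\rm(i)} If also $\lambda\in\Lambda(H_1)$, then
$y\mapsto S(\lambda+iy,1)$, with the value $1$ at $y=\infty$, is a
continuous map $[0,\infty]\to\cU$.

{\rm(ii)} If $(\lambda+i0,r)$ is regular for one $r$ in a piece $I$, then
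it is regular for all but finitely many $r\in I$, and
$r\mapsto S(\lambda+i0,r)$ extends to an analytic map $I\to\cU$.
\end{lemma}

\begin{proof}
(i) We have $\|T_0(\lambda+iy)\|_1\le\|F\|_2^2/y$. Hence, on $[0,\infty]$,
$K_+^{-1}$ is norm continuous, and $B_0$ is trace norm continuous and
vanishes at~$\infty$. It remains to apply the Powers--St\o rmer inequality
$\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$ \cite[Lemma 4.1]{PS}.

(ii) The analytic Fredholm theorem \cite[Theorem VI.14]{RS} says that a
holomorphic family of the form $1+\text{compact}$ on a connected open set,
if invertible at one point, is invertible outside a discrete set and has a
meromorphic inverse. Apply it to $r\mapsto K_+$. This gives the first
claim, and by \eqref{F:S} it makes $S-1$ meromorphic near $I$ with values
in the trace class. At a pole the leading Laurent coefficient is non-zero,
so the operator norm of $S$ tends to infinity. By Lemma \ref{L:unitary},
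there is therefore no pole in $I$.
\end{proof}

Let $U_\lambda$ be the unitary path in (i), traversed from $y=\infty$ to
$y=0$. Let $\Lambda$ be the set of
$\lambda\in\Lambda(H_0)\cap\Lambda(H_1)$ at which the second path
\[
 \Ua(r)=S(\lambda+i0,r),\qquad r\in[0,1],
\]
exists too; that is, (ii) applies on every piece and the extensions agree
at the nodes. By the lemma, $\Lambda$ contains $\bigcap_k\Lambda(H_{r_k})$.
So $\Lambda$ has full measure, and
\[
 \Lambda=\Lambda(H_0)\cap\Lambda(H_1)
 \quad\text{if $J_r$ is analytic, in particular if $H_r=H_0+rV$.}
\]

\subsection{The derivative of the determinant}

\begin{prop}\label{P:det}
At every regular pair $(z,r)$ for which $r$ is not a node,
\[
 \frac{\partial}{\partial r}\det S(z,r)=-2\pi i\,p(z,r)\det S(z,r),
 \qquad\text{where}\quad
 p(z,r)=\frac1\pi\Tr\big(\dot J_rB_r(z)\big).
\]
\end{prop}

\begin{proof}
By \eqref{F:S}, $\det S=\det M$, and $M-1$ is differentiable in trace norm.
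By \eqref{F:K},
\[
 K_+\,\dot MM^{-1}\,K_+^{-1}=\dot K_-K_-^{-1}-\dot K_+K_+^{-1}
 =\dot J_r(T_r^*-T_r)=-2i\dot J_rB_r.
\]
Take the trace and use \eqref{F:Jacobi}.
\end{proof}

\section{Spectral shift and $\mu$-invariants}

\subsection{The spectral shift functions}
By Krein's theorem \cite{Kr}, \cite[\S8.2]{Ya}, there is a unique real
$\xi\in L^1(\R)$, the \emph{spectral shift function} of the pair
$(H_0,H_1)$, such that
\begin{equation}\label{F:Krein}
 \det\big(1+V_1(H_0-z)^{-1}\big)=\exp\int_\R\frac{\xi(x)\,dx}{x-z},
 \qquad\Im z>0.
\end{equation}
Let $E_r$ be the spectral measure of $H_r$. The real measure
$\nu_r=\Tr(\dot V_rE_r(\cdot))$ has total variation at most
$\|\dot V_r\|_1$, which is bounded in~$r$. Its absolutely continuous and
singular parts $\nu_r^{(a)}$ and $\nu_r^{(s)}$ are obtained by replacing
$E_r$ with the corresponding parts of $E_r$. Following \cite{Az2}, one
defines $\xia$ and $\xis$ as the densities of the measures
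$\int_0^1\nu_r^{(a)}\,dr$ and $\int_0^1\nu_r^{(s)}\,dr$.

\begin{lemma}\label{L:densities}
These two measures are absolutely continuous, and for a.e.\ $\lambda$
\begin{equation}\label{F:xi}
 \xi(\lambda)=\lim_{y\to0^+}\int_0^1p(\lambda+iy,r)\,dr,\quad
 \xia(\lambda)=\int_0^1p(\lambda+i0,r)\,dr,\quad
 \xis=\xi-\xia.
\end{equation}
\end{lemma}

\begin{proof}
Recall that a finite real measure $\nu$ is determined by its Poisson
integral $\pi^{-1}\int\Im(x-z)^{-1}\,d\nu(x)$. By Fatou's theorem, the
limit of this integral at $\lambda+i0$ exists a.e.\ and is the density of
the absolutely continuous part of $\nu$. The Poisson integral of $\nu_r$ is
$p(z,r)$. The family $\nu_r$ is measurable, since $\Tr(\dot V_rf(H_r))$ is
piecewise continuous in $r$ for $f\in C_0(\R)$.

(A) For $\Im z>0$ let $L(z)=\int_0^1\Tr(\dot J_rT_r(z))\,dr$. Since
$\dot J_rT_r=\dot K_+K_+^{-1}$, formula \eqref{F:Jacobi} gives
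$e^{L(z)}=\det(1+J_1T_0(z))$, which is the left side of \eqref{F:Krein}.
Both $L$ and the integral in \eqref{F:Krein} are continuous in $z$ and
vanish at $i\infty$, so they coincide. Taking imaginary parts, we see that
$\int_0^1p(z,r)\,dr$ is the Poisson integral of $\xi$. This gives the first
formula in \eqref{F:xi}. It also gives the Birman--Solomyak formula
$\int_0^1\nu_r\,dr=\xi(\lambda)\,d\lambda$ (see \cite{BS}, and \cite{Si}
for a proof of this kind).

(B) By Fatou's theorem, $\nu_r^{(a)}=p(\lambda+i0,r)\,d\lambda$. This
density is jointly measurable, being the limit of $p(\lambda+i/n,r)$, and
its $L^1(d\lambda)$-norm is bounded in~$r$. Fubini's theorem gives the
second formula in \eqref{F:xi}. The third follows by subtraction.
\end{proof}

We use \eqref{F:xi} to fix the values of $\xi$, $\xia$ and $\xis$ at
individual points. The next two proofs show that these values exist at
every $\lambda\in\Lambda$.

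\subsection{The absolutely continuous part}
For $\lambda\in\Lambda$ put $\mua(\theta,\lambda)=\mu(\theta;\Ua)$.

\begin{thm}\label{T:ac}
For every $\lambda\in\Lambda$,
\[
 -2\pi\xia(\lambda)=\Phi(\Ua)=\int_0^{2\pi}\mua(\theta,\lambda)\,d\theta.
\]
\end{thm}

\begin{proof}
By Lemma \ref{L:paths}(ii), the continuous argument of $\det\Ua(r)$ is
analytic on each piece. By Proposition \ref{P:det}, its derivative is
$-2\pi p(\lambda+i0,r)$ for all but finitely many $r$. Integration over
$[0,1]$ gives the first equality. The second is \eqref{F:mean}.
\end{proof}

\subsection{Pushnitski's formula}
For $\lambda\in\Lambda(H_0)\cap\Lambda(H_1)$ put
$\mu(\theta,\lambda)=\mu(\theta;U_\lambda)$.

\begin{thm}\label{T:Push}
For every $\lambda\in\Lambda(H_0)\cap\Lambda(H_1)$,
\[
 -2\pi\xi(\lambda)=\Phi(U_\lambda)=\int_0^{2\pi}\mu(\theta,\lambda)\,d\theta.
\]
\end{thm}

\begin{proof}
For $y>0$ let $\psi(y)=-2\pi\int_0^1p(\lambda+iy,r)\,dr$. By Proposition
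\ref{P:det}, $\det S(\lambda+iy,1)=e^{i\psi(y)}$. The function $\psi$ is
continuous and is $O(1/y)$, so it is the continuous argument of
$\det U_\lambda$ which starts at~$0$. As $U_\lambda$ is continuous up to
$y=0$, the limit $\psi(0^+)$ exists and equals $\Phi(U_\lambda)$. The
second equality is \eqref{F:mean}.
\end{proof}

\subsection{The singular part}
For $\lambda\in\Lambda$ put
$\mus(\theta,\lambda)=\mu(\theta,\lambda)-\mua(\theta,\lambda)$.

\begin{thm}\label{T:main}
For every $\lambda\in\Lambda$ the integer $\mus(\theta,\lambda)$ is the
same for all $\theta\in(0,2\pi)$, and
\[
 \xis(\lambda)=-\mus(\theta,\lambda).
\]
In particular, $\xis(\lambda)\in\Z$ for a.e.\ $\lambda\in\R$.
\end{thm}

\begin{proof}
Both $U_\lambda$ and $\Ua$ end at $S(\lambda+i0,1)$. So \eqref{F:mu} gives
\[
 2\pi\mus(\theta,\lambda)=\Phi(U_\lambda)-\Phi(\Ua).
\]
The right side does not contain $\theta$. By Theorems \ref{T:ac} and
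\ref{T:Push} it equals $-2\pi\xis(\lambda)$.
\end{proof}

\begin{cor}[Birman--Krein formula]
For every $\lambda\in\Lambda(H_0)\cap\Lambda(H_1)$,
\[
 \det S(\lambda;H_1,H_0)=e^{-2\pi i\xi(\lambda)}.
\]
For $\lambda\in\Lambda$ the same holds with $\xia$ in place of $\xi$.
\end{cor}

\begin{proof}
Apply $\det U(1)=e^{i\Phi(U)}$ to $U_\lambda$ and to $\Ua$.
\end{proof}

\begin{rem}
For a path with corners, $\Lambda$ may be smaller than
$\Lambda(H_0)\cap\Lambda(H_1)$ by a null set. Nothing is lost, because at
the missing points $\mua$ is undefined. For example, let $H_0=x\oplus1$ on
$L^2(-1,1)\oplus\C$, let $F(f,c)=(\pi^{-1/2}\int f,\,c)\in\C^2$, and let
$\lambda=0$. Then $T_0(\lambda+i0)=\operatorname{diag}(i,1)$, and
\[
 J=\begin{pmatrix}0&b\\ b&a-1\end{pmatrix}
 \qquad\text{gives}\qquad
 \det S=\frac{\det K_-}{\det K_+}=\frac{a+ib^2}{a-ib^2}.
\]
Let $(a,b)$ run along the broken line $(1,0)\to(0,0)\to(0,1)$. Both ends
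are regular, but $\det S$ jumps from $1$ to $-1$ at the corner.
\end{rem}

\end{document}
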